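\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\bar{\partial}}
\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}

\title[Collapse for quasilinear Maxwell equations]{Collapse of smooth solutions to quasilinear Maxwell equations with saturable material laws}
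\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B44, 35L60, 35Q61, 78A60}
\keywords{Nonlinear Maxwell system, saturable Kerr law, optical collapse, implosion, blow-up criterion, blow-up set}

\begin{document}

\begin{abstract}
We show that smooth solutions of the three-dimensional Maxwell system with an instantaneous saturable Kerr law can become unbounded at their first singular time $T$. The solutions have compact support and carry no charges. They blow up exactly on a prescribed compact subset of a line, for instance at one point, with the rate $(T-t)^{-1/2+1/n}$ for any given odd $n\ge3$. Hence amplitude blow-up occurs in the local wellposedness theory for boundary and interface problems, although the system is uniformly hyperbolic and conserves a coercive energy. The proof constructs a converging wave which breaks precisely when it reaches its focus.
\end{abstract}

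\maketitle

\section{Introduction}\label{sec:intro}

Light in a nonlinear dielectric is governed by the Maxwell equations and a material law. If this law is instantaneous and has a symmetric, positive definite derivative, then the local theory is well understood. On $\R^3$ it is contained in Kato's work \cite{Kato}. Spitz \cite{Spitz} treated perfectly conducting boundaries, and Schnaubelt and Spitz \cite{SS} composite media with interfaces. By Theorem~7.3 of \cite{SS}, a solution with finite lifespan leaves every compact subset of the state space or has an unbounded gradient. The second alternative is realized by shocks, see \cite{CP} and \cite{DNS}, and in these examples the fields stay bounded. For a law that is hyperbolic on all of $\R^6$, the first alternative means that the fields themselves become unbounded. To our knowledge, it has not been known whether this can happen.

The question is closely related to a classical problem of nonlinear optics. The cubic Schr\"odinger equation predicts that strong beams collapse, i.e., reach infinite intensity. One usually expects this singularity to disappear in more complete models, see \cite{Fibich} and \cite{FIT}. The standard remedy is a saturation of the nonlinearity. It makes the Schr\"odinger equation globally wellposed, and Joly, M\'etivier and Rauch \cite{JMR} proved the same for the Maxwell system coupled to a saturated anharmonic oscillator. He \cite{He} recently obtained unbounded fields for retarded laws with gain. They arise from a spatially homogeneous runaway, which is impossible for the laws studied here.

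In this work we prove that saturation does not prevent collapse if the response is instantaneous. We consider the system
\begin{equation}\label{eq:maxwell}
\begin{aligned}
\partial_t D&=\curl H, &\qquad \mu\,\partial_t H&=-\curl E,\\
\div D&=\div H=0, & D&=\eps(|E|^2)E
\end{aligned}
\end{equation}
on $\R^3$ with a constant $\mu>0$. The permittivity $\eps\in C^\infty([0,\infty))$ is assumed to satisfy
\begin{equation}\label{eq:law}
\begin{aligned}
&\eps(q)>0\quad\text{and}\quad \eps(q)+2q\eps'(q)>0\quad\text{for }q\ge0,\\
&\eps(q)=\tilde\eps(1/q)\quad\text{for }q\ge1,\text{ where }
\tilde\eps\in C^\infty([0,1]),\ \tilde\eps(0)>0,\ \tilde\eps'(0)<0 .
\end{aligned}
\end{equation}
The first line is the hyperbolicity of \eqref{eq:maxwell}. The second one says that $\eps$ eventually increases to a finite limit, at the rate $1/q$. The main example is the saturable Kerr law
\[
D=\eps_0E+\frac{\vartheta|E|^2}{1+\beta|E|^2}\,E
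\]
with arbitrary constants $\eps_0,\vartheta,\beta>0$. One can also take a law that coincides with the focusing Kerr law up to any given intensity. Under \eqref{eq:law} the wave speeds are bounded and bounded away from zero, and the conserved energy is equivalent to the square of the $L^2$-norm.

Let $n\ge3$ be odd, $a=\frac12-\frac1n$, and $\cK$ be a nonempty compact subset of a line in $\R^3$. Our main Theorem~\ref{thm:main} provides a compactly supported $C^\infty$-solution of \eqref{eq:maxwell} on an interval $[-T,0)$ such that
\begin{enumerate}
\item the solution extends smoothly to $t=0$ outside of $\cK$,
\item at each point of $\cK$ the electric field grows like a constant times $|t|^{-a}$,
\item $\|E(t)\|_{L^\infty}$ is comparable to $|t|^{-a}$ and $\|\nabla E(t)\|_{L^\infty}$ to $|t|^{-1-3a}$.
\end{enumerate}
For $n=3$ these rates are $|t|^{-1/6}$ and $|t|^{-3/2}$. After rescaling, the solution fits into any ball. So the first blow-up alternative of \cite{SS} occurs in every composite medium which contains a piece of such a material, even for data of arbitrarily small energy, see Corollary~\ref{cor:interface}.

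Smooth solutions with unbounded amplitude are known for the compressible Euler equations, due to Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS}; see also \cite{BCG} and \cite{CSV}, and \cite{Jenssen} for continuous flows. These implosions are governed by self-similar solutions of the nonlinear equations. Our mechanism is different, since the profile solves the \emph{linear} Maxwell system and is not smooth. It is a converging cylindrical wave with the cusp $(t+r)^{1/n}$, where $r$ is the distance to the axis. Focusing costs half a derivative and thus produces the amplitude $|t|^{1/n-1/2}$. The linear wave is singular at all times. But a cusp of odd order is also the shape of a smooth nonlinear wave at the moment when it breaks, cf.\ \cite{EF}. In the saturated regime the speed of our wave increases with its amplitude. This small correction separates the characteristics backward in time and turns the cusp into a smooth layer.

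To make this rigorous, we use $p=(s+r)^{1/n}$ as a coordinate, where $s$ is a deformed time. The deformation is an additional unknown, as in Lighthill's strained coordinates \cite{Lighthill} and Alinhac's geometric blow-up \cite{Alinhac}. In these variables the focus and the layer are described by a single formal series. The core step is Proposition~\ref{prop:model}, which solves the linear problem arising at each order and determines the deformation. The sign in \eqref{eq:law} then ensures that the change of variables is a diffeomorphism for $t<0$. We sum the series and correct it to an exact solution by solving backward from the blow-up time. This last part follows a well-known strategy, see \cite{Merle}, \cite{KST} and \cite{Kadar}. The idea of prescribing the blow-up set as the zero set of a smooth function is taken from work on semilinear waves, see \cite{KV} and \cite{CMZ}.

We point out the limits of the result. Our solutions are pulses whose amplitude near the axis lies in the saturated range, not paraxial beams, and we make no claim on their stability. The unsaturated law $D=E+|E|^2E$ is not covered. Its wave speeds decrease to zero at large amplitudes, and the question of collapse remains open in this case.

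Section~\ref{sec:spaces} contains the function spaces and the change of variables. The linear problem is treated in Section~\ref{sec:linear}. We construct a formal solution in Section~\ref{sec:formal} and an approximate one in Section~\ref{sec:approx}. The main theorem is shown in Section~\ref{sec:main}, and the appendix deals with the divergence condition.

\section{Function spaces and formal series}\label{sec:spaces}

\textbf{Standing notation:} We fix an odd integer $n\ge3$ and put $a=\frac12-\frac1n$. We write $x=(x',z)\in\R^2\times\R$ and $r=|x'|$, and $e_r,e_\varphi,e_z$ is the cylindrical frame. Roots of order $n$ are the real ones. The relation $f\approx g$ means $cg\le f\le Cg$ for constants $c,C>0$. We fix a nonempty compact set $K\subseteq\R$ and put $\cK=\{0\}\times K\subseteq\R^3$. We further choose a function $\tau\in C^\infty(\R,[0,1])$ which has the zero set $K$ and equals $1$ outside a compact set.

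Multiplying $t$, $D$ and $H$ by positive constants, we may assume that $\tilde\eps(0)=\mu=1$. By \eqref{eq:law} the map $E\mapsto D$ is a diffeomorphism of $\R^3$. We write its inverse as $E=D+N(D)$. Since $|D|^{-2}=|E|^{-2}\eps(|E|^2)^{-2}$, the inverse function theorem shows that $1/\eps(|E|^2)$ is a smooth function of $|D|^{-2}$ near $0$. Hence
\begin{equation}\label{eq:N}
N(D)\sim\sum_{j\ge1}\kappa_j|D|^{-2j}D\quad\text{as }|D|\to\infty,\qquad \kappa:=\kappa_1=-\tilde\eps'(0)>0,
\end{equation}
and this expansion can be differentiated. We set $U=(D,H)$ and $F(U)=(D+N(D),H)$, and we use the symmetric matrices given by $A_j(D,H)=(-e_j\times H,\,e_j\times D)$. The evolution equations in \eqref{eq:maxwell} then read
\begin{equation}\label{eq:system}
\partial_tU+\sum_{j=1}^3A_j\partial_jF(U)=0.
\end{equation}
The matrix $F'(U)$ is symmetric, bounded and uniformly positive definite. Moreover, $F(0)=0$ and
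\begin{equation}\label{eq:F}
|F^{(k)}(U)|\le C_k(1+|D|)^{-1-k}\qquad\text{for }k\ge2 .
\end{equation}

A field is called \emph{symmetric} if $U=(we_z+ve_r,\,he_\varphi)$, where the \emph{components} $(w,h,v)$ do not depend on the angle. This is the invariance under rotations about the $z$-axis and reflections at planes containing it, with $H$ transforming as an axial vector. Symmetric fields satisfy $\div H=0$. Smoothness always refers to Cartesian components.

We work on the set $\Omega=\{(s,x')\in\R\times\R^2: s\le0\}\setminus\{0\}$ with the radial variable $\varrho=(s^2+r^2)^{1/2}$. It contains the cone $\cC=\{s=-r\}$. On its neighborhood $\Omega_c=\{|s+r|<r/2\}$ we put
\[
p=(s+r)^{1/n},\qquad y=pr^{-1/n}.
\]
A function on $\Omega$ is \emph{regular} if it is smooth on $\Omega\setminus\cC$ and a smooth function of $(p,x')$ on $\Omega_c$. For $\lambda\in\R$, the space $\cA^\lambda$ consists of the finite sums $\sum_j(\log\varrho)^ju_j$ with regular functions $u_j$ that are homogeneous of degree $\lambda$ in $(s,x')$. If all $u_j$ belong to $C^\infty(\Omega)$, we obtain the subspace $\cS^\lambda$. We also need
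\[
\cB^\lambda=\omega^{-1}\cA^\lambda,\qquad\text{where}\quad \omega=\big((r^2-s^2)/\varrho^2\big)^{(n-1)/n}\in\cA^0 .
\]
The function $\omega$ is positive on $\Omega\setminus\cC$. On $\Omega_c$ it equals $y^{n-1}$ times a positive smooth function of $y$. Identities in $\cB^\lambda$ are understood on $\Omega\setminus\cC$. We use the same symbols for vector-valued maps.

On $\Omega_c$ we denote by $\bd_1,\bd_2,\bd_r$ the derivatives at fixed $p$, whereas $\partial_1,\partial_2,\partial_r$ are taken at fixed $s$. Then
\begin{equation}\label{eq:deriv}
\partial_s=\frac{1}{np^{n-1}}\partial_p,\qquad \partial_r=\bd_r+\partial_s,\qquad \partial_j=\bd_j+\frac{x_j}{r}\partial_s\quad (j=1,2).
\end{equation}
We abbreviate $\{\theta,u\}_j=\partial_s\theta\,\partial_ju-\partial_j\theta\,\partial_su$.

\begin{lem}\label{lem:rules}
Let $u\in\cA^\lambda$, $\theta\in\cA^{\lambda'}$ and $j\in\{1,2\}$. Then $\theta u\in\cA^{\lambda+\lambda'}$, the derivatives $\partial_su$ and $\partial_ju$ belong to $\cB^{\lambda-1}$, and $\{\theta,u\}_j\in\cB^{\lambda+\lambda'-2}$.
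\end{lem}

\begin{proof}
The first assertions are clear from \eqref{eq:deriv}. In the bracket the terms with two singular factors cancel, since $\{\theta,u\}_j=\partial_s\theta\,\bd_ju-\bd_j\theta\,\partial_su$ on $\Omega_c$.
\end{proof}

The dependence on $z$ is recorded by indeterminates $\zeta_k$, $k\in\N$, which stand for the derivatives $\tau^{(k)}(z)$. We assign to $\zeta_k$ the weight $1-k/2$ and let $\partial_z=\partial_3$ act as the derivation with $\partial_z\zeta_k=\zeta_{k+1}$. An \emph{$\cA$-term of weight $m$} is a finite sum of products $cu$, where $c$ is a monomial in the $\zeta_k$ of some weight $m'$ and $u\in\cA^{m-m'}$. The term is \emph{even} if all degrees $m-m'$ lie in $\frac1n\Z$, and \emph{odd} if they lie in $\frac12+\frac1n\Z$. Since $n$ is odd, \emph{the degrees in an odd term are never integers}. An \emph{$\cA$-series} is a formal sum of such terms, whose weights belong to $\frac1{2n}\Z$ and are bounded below. We define $\cB$-terms and $\cB$-series analogously. Weights add and parities multiply in the usual way. The operators $\partial_s,\partial_1,\partial_2$ lower the weight by $1$, while $\partial_z$ and $\zeta_1\partial_s$ lower it by $\frac12$. All of them preserve the parity.

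The physical time will be given by
\begin{equation}\label{eq:time}
t=s+\tau(z)+\theta(s,x)
\end{equation}
for an unknown function $\theta$. Set $J=1+\partial_s\theta$. In the variables $(s,x)$, the derivatives with respect to $t$ and $x_j$ become $J^{-1}\partial_s$ and $J^{-1}X_j$, where
\[
X_j=\partial_j+\{\theta,\cdot\,\}_j-\delta_{j3}\,\tau'\,\partial_s .
\]
After multiplication by $J$, the left-hand side of \eqref{eq:system} and $\div D$ thus turn into
\begin{equation}\label{eq:PQ}
P(U,\theta)=\partial_sU+\sum_{j=1}^3A_jX_jF(U),\qquad Q(U,\theta)=\sum_{j=1}^3X_jD_j .
\end{equation}
If $\theta$ does not depend on the angle and $U$ is symmetric, then $P(U,\theta)$ is symmetric. By Lemma~\ref{lem:rules}, for an $\cA$-series $\theta$ the operators $X_j$ map $\cA$-series to $\cB$-series.

\section{The linear problem}\label{sec:linear}

The leading part of $P$ is the two-dimensional linear Maxwell operator $L=\partial_s+A_1\partial_1+A_2\partial_2$. For a symmetric field, $LU$ has the components
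\[
\big(\partial_sw-\partial_rh-h/r,\ \ \partial_sh-\partial_rw,\ \ \partial_sv\big).
\]
Let $f$ be symmetric with components $(f_w,f_h,f_v)$, and put $u_\pm=w\pm h$. In view of \eqref{eq:deriv}, on $\Omega_c$ the equation $LU=f$ is equivalent to
\begin{equation}\label{eq:cone}
\begin{aligned}
-\bd_ru_+-\frac{u_+-u_-}{2r}&=f_w+f_h,\\
2\partial_pu_-+np^{n-1}\Big(\bd_ru_--\frac{u_+-u_-}{2r}\Big)&=np^{n-1}(f_w-f_h),\\
\partial_pv&=np^{n-1}f_v .
\end{aligned}
\end{equation}
We first construct the blow-up profile.

\begin{lem}\label{lem:profile}
There is a homogeneous symmetric field $U_0=(w_0e_z,h_0e_\varphi)\in\cA^{-a}$ such that $LU_0=0$, $w_0>0$ on $\Omega$, and
\begin{equation}\label{eq:profile}
\partial_pw_0=\partial_ph_0=n(2r)^{-1/2}\qquad\text{on }\cC .
\end{equation}
In particular, $w_0\approx\varrho^{-a}$, $1/w_0\in\cA^a$, and $w_0(s,0)=c_0|s|^{-a}$ with $c_0>0$.
\end{lem}

\begin{proof}
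For $\xi\ne0$ the integral
\[
\Phi(\xi)=\int_0^\infty|\xi-b|^{\frac1n-1}b^{-\frac12}\,db
\]
converges. On each half-line it is a positive multiple of $|\xi|^{-a}$. We define $U_0$ as the mean of the plane waves $\Phi(s+x'\cdot\nu)(e_z,e_z\times\nu)$ over $\nu\in S^1\subseteq\R^2$. Each of them is annihilated by $L$ in the sense of distributions. The mean is symmetric and homogeneous of degree $-a$, with
\[
w_0=\frac1\pi\int_0^\pi\Phi(s+r\cos\alpha)\,d\alpha>0,\qquad
h_0=\frac1\pi\int_0^\pi\Phi(s+r\cos\alpha)\cos\alpha\,d\alpha .
\]
These integrals also converge on $\cC$, since $2a<1$. For $s<-r$ the argument of $\Phi$ does not vanish, so that $U_0$ is smooth there, including the axis. In the remaining cases we may take $r=1$. Then $\pi w_0$ is the convolution of $\Phi$ with $(1-b^2)_+^{-1/2}$, which is smooth for $s\ne\pm1$. The same is true for $h_0$.

Let $\eta=s+1$ and $|\eta|<\frac12$. The substitution $c=1-\cos\alpha$ and Fubini's theorem yield
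\[
w_0=\int_0^\infty|\eta-b|^{\frac1n-1}k(b)\,db,\qquad
k(b)=\frac1\pi\int_0^{\min\{b,2\}}\big((b-c)c(2-c)\big)^{-\frac12}dc .
\]
The kernel $k$ is locally integrable and $O(b^{-1/2})$ at infinity. For $0<b<2$ it equals $\frac1\pi\int_0^1(c(1-c)(2-bc))^{-1/2}dc$. Hence there is a function $k_1\in C_c^\infty(\R)$ with $k_1=k$ on $(0,1]$ and $k_1(0)=2^{-1/2}$. The contribution of $k-k_1$ to $w_0$ is smooth in $\eta$, and that of $k_1$ is
\[
\int_0^\infty c^{\frac1n-1}k_1(\eta+c)\,dc+\eta^{\frac1n}\int_0^1c^{\frac1n-1}k_1(\eta-\eta c)\,dc .
\]
So $w_0$ is smooth in $p=\eta^{1/n}$, and $\partial_pw_0=n2^{-1/2}$ at $p=0$. For $h_0$ the integral defining $k$ contains the extra factor $1-c$, which does not change $k_1(0)$. Homogeneity now gives \eqref{eq:profile}.
\end{proof}

For smooth right-hand sides no difficulties arise at the cone.

\begin{lem}\label{lem:smooth}
Let $\lambda\in\R\setminus\Z$. Then $L\colon\cS^\lambda\to\cS^{\lambda-1}$ is bijective. The preimage of a symmetric field is symmetric.
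\end{lem}

\begin{proof}
I) Let $\lambda<-1$. For $U\in\cS^\lambda$ the norm $\|U(s)\|_{L^2(\R^2)}$ tends to $0$ as $s\to-\infty$. If $LU=0$, this norm is constant, and thus $U=0$.

For $f\in\cS^{\lambda-1}$ all norms $\|f(s)\|_{H^k(\R^2)}$ are integrable near $-\infty$. Duhamel's formula with initial time $-\infty$ therefore defines a smooth solution $U$ of $LU=f$ for $s<0$. The backward light cone of a point $(s_0,x_0')\in\Omega$ lies in $\{|s|+r\ge|s_0|+|x_0'|\}$. So we can cut off $f$ near the origin without changing $U$ near this point, and hence $U\in C^\infty(\Omega)$. The function $b^{1-\lambda}f(b\,\cdot)$ is a polynomial in $\log b$ with coefficients in $\cS^{\lambda-1}$. By the scaling of Duhamel's formula, $b^{-\lambda}U(b\,\cdot)$ is a polynomial in $\log b$ with smooth coefficients. This means that $U\in\cS^\lambda$.

\smallskip
II) Assume that $L$ is bijective for the exponents $\lambda-k$, $k\in\N$. Write $x_0=s$ and $\cE=\sum_{i=0}^2x_i\partial_i$. Each element of $\cS^\lambda$ is annihilated by a power of $\cE-\lambda$. As $\lambda\neq0$, the operator $\cE$ is invertible on $\cS^\lambda$, and so is $\cE+1$ on $\cS^{\lambda-1}$.

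Given $f\in\cS^{\lambda-1}$, let $V_i\in\cS^{\lambda-1}$ solve $LV_i=\partial_if$. Uniqueness implies $\partial_iV_j=\partial_jV_i$. For $U=\cE^{-1}\sum_ix_iV_i$ we thus obtain
\[
(\cE+1)\partial_jU=\partial_j\cE U=(\cE+1)V_j ,
\]
so that $\partial_jU=V_j$. Consequently $LU-f$ is constant, and it vanishes since $\lambda\ne1$. Conversely, if $U\in\cS^\lambda$ satisfies $LU=0$, then all $\partial_jU$ vanish and hence $U=0$. Bijectivity follows by induction. The last assertion is a consequence of uniqueness, because $L$ commutes with the symmetries.
\end{proof}

The errors in the nonlinear problem only belong to $\cB^{\lambda-1}$. The first equation in \eqref{eq:cone} then has no regular solution in general. We use the deformation $\theta$ to remove this obstruction. Fix a smooth function $\chi$ with $\chi=1$ near $0$ and $\chi(y)=0$ for $|y|^n\ge\frac14$. We write $f\equiv g$ if $(f-g)/p^{n-1}$ is smooth in $(p,r)$ near $p=0$.

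\begin{prop}\label{prop:model}
Let $\lambda\in\R\setminus\Z$ and let $f\in\cB^{\lambda-1}$ be symmetric. Then there are functions $\theta_k\in r^{\lambda+a+1-k/n}\,\R[\log r]$ satisfying
\begin{equation}\label{eq:theta}
\sum_{k=0}^{n-2}\theta_k'(r)p^k\equiv\frac{np^{n-1}(f_w+f_h)}{\partial_p(w_0+h_0)} .
\end{equation}
For any such choice, $\theta=\chi(y)\sum_{k=0}^{n-2}\theta_k(r)p^k$ belongs to $\cA^{\lambda+a+1}$, and there is a symmetric field $U\in\cA^\lambda$ with
\begin{equation}\label{eq:model}
LU+\sum_{j=1}^2A_j\{\theta,U_0\}_j=f .
\end{equation}
\end{prop}

\begin{proof}
I) By \eqref{eq:profile}, the right-hand side of \eqref{eq:theta} is smooth near $p=0$. Its $k$th Taylor coefficient in $p$ belongs to $r^{\lambda+a-k/n}\,\R[\log r]$, and we let $\theta_k$ be a primitive in the stated space. The field $g=f-\sum_{j=1}^2A_j\{\theta,U_0\}_j$ is symmetric and lies in $\cB^{\lambda-1}$ by Lemma~\ref{lem:rules}. The matrix $A_r=(x_1A_1+x_2A_2)/r$ maps the components $(w,h,v)$ to $(-h,-w,0)$. Using $LU_0=0$, we compute
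\[
\sum_{j=1}^2A_j\{\theta,U_0\}_j=-(\partial_s\theta+\partial_r\theta\,A_r)\,\partial_sU_0 .
\]
Together with \eqref{eq:deriv}, this gives
\[
g_w+g_h=f_w+f_h-\bd_r\theta\;\frac{\partial_p(w_0+h_0)}{np^{n-1}}\qquad\text{on }\Omega_c .
\]
This function is smooth in $(p,r)$ because of \eqref{eq:theta}. So for $g$ instead of $f$, all three right-hand sides in \eqref{eq:cone} are smooth.

\smallskip
II) We solve \eqref{eq:cone} for $g$ by formal power series in $p$, whose coefficients $u_{\pm,k}$ and $v_k$ belong to $r^{\lambda-k/n}\,\R[\log r]$. We start with $u_{-,0}=v_0=0$. For $k\ge1$, the second and third equation determine $u_{-,k}$ and $v_k$ from the data and from coefficients with smaller index. The first equation then has the form
\[
\Big(\frac{d}{dr}+\frac1{2r}\Big)u_{+,k}=\text{a known element of }r^{\lambda-1-k/n}\,\R[\log r].
\]
It has a solution in the required space. The degree in $\log r$ only increases if $\lambda-k/n=-\frac12$, and then by one. This happens for at most one $k$, so that these degrees are bounded.

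The formal solution is thus a finite sum of expressions $r^\lambda(\log r)^j$ times a power series in $y$. By Borel's lemma we can replace each power series by a smooth function of $y$ supported in $\supp\chi$. We obtain a symmetric field $U_1\in\cA^\lambda$ such that $g-LU_1$ vanishes to infinite order at $y=0$.

\smallskip
III) A smooth function of $y$ that vanishes to infinite order at $0$ is also a smooth function of $y^n=(s+r)/r$. Therefore $g-LU_1$ belongs to $\cS^{\lambda-1}$. Lemma~\ref{lem:smooth} yields a symmetric field $U_2\in\cS^\lambda$ with $LU_2=g-LU_1$, and $U=U_1+U_2$ solves \eqref{eq:model}.
\end{proof}

\section{The formal solution}\label{sec:formal}

Let $U$ be an odd $\cA$-series of the form $U_0+(\text{terms of weight}>-a)$. Since $1/w_0\in\cA^a$, the geometric series defines $|D|^{-2}$ as an even $\cA$-series with leading term $w_0^{-2}$. By means of \eqref{eq:N} we obtain $N(D)$ as an odd $\cA$-series, with leading term $\kappa e_z/w_0$ of weight $a$. For an even $\cA$-series $\theta$, the expressions in \eqref{eq:PQ} are then odd $\cB$-series. Here $\tau'$ is replaced by $\zeta_1$.

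\begin{prop}\label{prop:formal}
There are a symmetric odd $\cA$-series $U=U_0+(\text{terms of weight}>-a)$ and an even $\cA$-series $\theta$ such that $P(U,\theta)=0$ and $Q(U,\theta)=0$. The terms of $\theta$ do not depend on the angle and are supported in $\{|s+r|\le r/4\}$. Moreover,
\begin{equation}\label{eq:lead}
\theta=r^{1+2a}\,\Theta(y)+(\text{terms of weight}>1+2a)
\end{equation}
for a smooth function $\Theta$ with $\Theta'(0)>0$.
\end{prop}

\begin{proof}
I) We begin with $\theta=0$ and $U=U_0+\zeta_1(h_0e_r,0)$. Note that $(h_0e_r,0)=A_3U_0$ and that $L(h_0e_r,0)=(\partial_sh_0\,e_r,0)$. Hence in
\[
P(U,0)=LU+A_3(\partial_z-\zeta_1\partial_s)U+\sum_{j=1}^3A_jX_j(N(D),0)
\]
the first two summands add up to a term of weight $-a$. The last sum starts with weight $a-1<-a$. Its leading term is $\sum_{j=1}^2A_j\partial_j(\kappa e_z/w_0,0)$, with the components
\begin{equation}\label{eq:first}
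\big(0,\ -\partial_r(\kappa/w_0),\ 0\big).
\end{equation}

\smallskip
II) Let $m\in\frac1{2n}\Z$ with $m\ge a$. Assume that we have found finite sums $U$ and $\theta$ such that $\theta$ has weights $\ge1+2a$ and $P(U,\theta)$ has weights $\ge m-1$. Let $-f$ be the term of weight $m-1$ in $P(U,\theta)$. It is symmetric and odd, so that its degrees are not integers. We apply Proposition~\ref{prop:model} to the coefficient of each monomial in $f$. This yields a symmetric odd term $U_m=(D_m,H_m)$ of weight $m$ and an even term $\theta^m$ of weight $m+a+1\ge1+2a$ which satisfy \eqref{eq:model}. We claim that
\[
P(U+U_m,\theta+\theta^m)-P(U,\theta)=LU_m+\sum_{j=1}^2A_j\{\theta^m,U_0\}_j+(\text{terms of weight}>m-1).
\]
Indeed, $F(U)-U_0$ has weights $>-a$, and $N(D+D_m)-N(D)$ has weights $\ge m+2a$. For $j\in\{1,2\}$ the brackets with $\theta$ or $\theta^m$ lower weights by at most $1-2a$. Finally, $X_3$ lowers weights by at most $\frac12$, and $\{\theta^m,F(U)\}_3$ has weights $\ge m-\frac12$. So the new error has weights $\ge m-1+\frac1{2n}$. By induction we obtain series with $P(U,\theta)=0$. The identity $Q(U,\theta)=0$ then follows from Lemma~\ref{lem:div}.

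\smallskip
III) It remains to inspect the first step $m=a$. By \eqref{eq:first} we have $f_w=0$ and $f_h=\partial_r(\kappa/w_0)$, and thus
\[
np^{n-1}(f_w+f_h)\equiv-\kappa w_0^{-2}\partial_pw_0 .
\]
The second equation in \eqref{eq:cone} for $U_0$ shows that $\partial_ph_0\equiv\partial_pw_0$. Condition \eqref{eq:theta} therefore becomes
\[
\sum_{k=0}^{n-2}\theta_k'(r)p^k\equiv-\frac{\kappa}{2w_0^2}.
\]
Each $\theta_k'$ is a multiple of $r^{2a-k/n}$, where $2a-k/n\ge0$. We choose the primitives that vanish at $r=0$, which leads to the form \eqref{eq:lead}. Since $n\ge3$, the index $k=1$ occurs, and
\[
\theta_1'=\kappa\,w_0^{-3}\,\partial_pw_0\big|_{p=0}>0
\]
by \eqref{eq:N} and Lemma~\ref{lem:profile}. Hence $\Theta'(0)=\theta_1(1)>0$.
\end{proof}

\section{Approximate solutions}\label{sec:approx}

We now return to the physical variables. The distance to the singular set is measured by
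\[
d(t,x)=|t|+r+\tau(z),
\]
which vanishes exactly on $\{0\}\times\cK$. For $d_0\in(0,1)$ we put $\cN=\{(t,x):t\le0,\ 0<d<d_0\}$. A smooth function on $\cN$, or on its slice $t=0$, is called \emph{tame} if each of its derivatives is $O(d^{-M})$ for some $M$. It is \emph{flat} if each derivative is $O(d^M)$ for all $M$. Flat functions extend smoothly by zero to $\{d=0\}$. The product of a flat and a tame function is flat. If $U$ is tame and $W$ is flat, then $F(U+W)-F(U)$ is flat, since the derivatives of $F$ are bounded.

\begin{prop}\label{prop:local}
For some $d_0$ there is a tame symmetric field $\tilde U=(\tilde D,\tilde H)$ on $\cN$ such that $\partial_t\tilde U+\sum_jA_j\partial_jF(\tilde U)$ and $\div\tilde D$ are flat, and
\begin{equation}\label{eq:bounds}
|\tilde D|\approx d^{-a},\qquad|\tilde H|\le Cd^{-a},\qquad|\nabla_{t,x}\tilde U|\le Cd^{-1-3a}\qquad\text{on }\cN .
\end{equation}
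Moreover, $|t|^a\tilde D(t,x)\to c_0e_z$ as $t\to0$ for $x\in\cK$, and $\sup_x|\nabla\tilde D(t,x)|\ge c|t|^{-1-3a}$ for small $|t|$.
\end{prop}

\begin{proof}
I) We first sum the series from Proposition~\ref{prop:formal} on the set
\[
\Gamma=\{(s,x):(s,x')\in\Omega,\ \varrho\le\varrho_0,\ \tau(z)\le2\varrho\},
\]
where $\varrho_0\in(0,1)$ is small. We insert $\zeta_k=\tau^{(k)}(z)$. As $\tau\ge0$, we have $|\tau'|^2\le2\|\tau''\|_\infty\tau$. Hence $|\tau^{(k)}|\le C_k\varrho^{1-k/2}$ on $\Gamma$ for all $k\in\N$.

The following vector fields are called admissible: $\varrho^{1/2}\partial_z$; the fields $\varrho\partial_s,\varrho\partial_1,\varrho\partial_2$ in the region $|s+r|\ge r/4$; and $r^{1/n}\partial_p,r\bd_1,r\bd_2$ in the region $|s+r|\le r/3$. We write $u=O_*(\varrho^m)$ if $u$ and each of its iterated admissible derivatives is $O(\varrho^m)$ on $\Gamma$. An $\cA$-term of weight $m$ is $O_*(\varrho^{m'})$ for all $m'<m$. It is $O_*(\varrho^m)$ if it contains no logarithms.

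We multiply the term of weight $m$ in each series by $\chi_0(R_m\varrho)$, where $\chi_0\in C_c^\infty(\R)$ equals $1$ near $0$. If the numbers $R_m$ grow fast enough, then the locally finite sums, again denoted by $U$ and $\theta$, are asymptotic to the series. This means that they differ from the partial sums of weights $<m$ by $O_*(\varrho^{m'})$ for all $m'<m$. The field $U$ is symmetric, and $\theta$ vanishes for $|s+r|\ge r/4$. For small $\varrho_0$ we have
\begin{equation}\label{eq:size}
U=O_*(\varrho^{-a}),\qquad|D|\approx\varrho^{-a},\qquad\theta=O_*(\varrho^{1+2a}).
\end{equation}
By \eqref{eq:N}, the function $F(U)$ is asymptotic to the corresponding formal series. As in Lemma~\ref{lem:rules}, the operators $\omega\partial_s$ and $\omega X_j$ are combinations of admissible fields with coefficients of class $O_*(\varrho^{-1})$. These coefficients depend affinely on the first admissible derivatives of $\theta$. Proposition~\ref{prop:formal} thus implies
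\begin{equation}\label{eq:PQflat}
\omega P(U,\theta)=O_*(\varrho^m)\quad\text{and}\quad\omega Q(U,\theta)=O_*(\varrho^m)\qquad\text{for all }m .
\end{equation}

\smallskip
II) The regular function $\omega J=\omega+\omega\partial_s\theta$ is $O_*(1)$. We show that
\begin{equation}\label{eq:J}
\omega J\ge c\varrho^{2a}\qquad\text{on }\Gamma
\end{equation}
if $\varrho_0$ is small. Fix a small $y_0>0$ such that $\Theta'>0$ on $[-y_0,y_0]$. For $|y|\le y_0$, the field $\omega\partial_s$ equals $r^{-1}\partial_y$ times a positive smooth function of $y$. Moreover, $r^{-1}\partial_y\theta=r^{2a}(\Theta'(y)+o(1))$ as $\varrho\to0$ by \eqref{eq:lead}, uniformly on $\Gamma$. Since $\omega\ge0$, we obtain \eqref{eq:J} in this region. Elsewhere $\omega$ is bounded below and $\partial_s\theta=O(\varrho^{2a})$.

Define $t$ by \eqref{eq:time}. Inequality \eqref{eq:J} says that $\partial_st>0$ away from the cone and that $\partial_pt>0$ on $\Omega_c$, \emph{including} $p=0$. So $(s,x)\mapsto(t,x)$ is a local diffeomorphism, provided that we use the coordinates $(p,x)$ near the cone. For fixed $x$ the section of $\Gamma$ is an interval, on which $t$ increases strictly.

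Let $d_0=\varrho_0/4$ and $r+\tau(z)<d_0$. Decreasing $\varrho_0$, we may assume that $|\theta|\le\varrho/4$. At the left end of the interval we have $\varrho=\varrho_0$ and thus $t<-d_0$. At the right end, either $s=0$ and $t=\tau\ge0$, or $\tau=2\varrho$ and $t>0$. (If $r=\tau=0$, the interval is $[-\varrho_0,0)$ and $t=s$.) Hence every point of $\cN$ has exactly one preimage in $\Gamma$. There $|s|+r=d+\theta$, so that $\varrho\approx d$.

\smallskip
III) Let $\tilde U$ be the field $U$ in the variables $(t,x)\in\cN$. It is smooth by step~II). The derivatives in $t$ and $x_j$ are given by
\[
(\omega J)^{-1}\omega\partial_s\qquad\text{and}\qquad(\omega J)^{-1}\omega X_j .
\]
By \eqref{eq:J}, each admissible derivative of $(\omega J)^{-1}$ is bounded by a negative power of $\varrho$. Therefore $\tilde U$ is tame, and \eqref{eq:PQflat} shows that $P/J$ and $Q/J$ are flat. Formulas \eqref{eq:size} and \eqref{eq:J} yield \eqref{eq:bounds}. For $x\in\cK$ we have $t=s$, and the asserted limit follows from Lemma~\ref{lem:profile}.

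Finally, fix $z\in K$ and let $p=0$. Then $t=-r(1+o(1))$ attains all small negative values. At these points, the derivative of the component $w$ in $r$ at fixed $t$ equals
\[
\bd_rw+(1-\bd_r\theta)\,\frac{\partial_pw}{\partial_p\theta}.
\]
Here $\bd_rw=O(r^{-1-a})$ and $\bd_r\theta=O(r^{2a})$. Moreover, $\partial_pw\approx r^{-1/2}$ by \eqref{eq:profile} and $\partial_p\theta\approx r^{1+2a-1/n}$ by \eqref{eq:lead}. So this derivative is comparable to $r^{-1-3a}$.
\end{proof}

We next localize $\tilde U$. This has to be done so that no charges are created and the error vanishes to infinite order on the whole hyperplane $t=0$.

\begin{prop}\label{prop:global}
There are a time $T_1\in(0,1)$ and a compactly supported smooth field $\hat U=(\hat D,\hat H)$ on $([-T_1,0]\times\R^3)\setminus(\{0\}\times\cK)$, with the following properties. The difference $\hat U-\tilde U$ is flat near $\{0\}\times\cK$, and $\div\hat D(0)=\div\hat H(0)=0$ on $\R^3\setminus\cK$. The error $R=\partial_t\hat U+\sum_jA_j\partial_jF(\hat U)$ satisfies
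\begin{equation}\label{eq:R}
|\partial_{t,x}^\alpha R(t,x)|\le C_{\alpha,M}|t|^M\qquad\text{for all }\alpha\text{ and }M .
\end{equation}
Here compact support means that $\hat U$ vanishes for large $|x|$.
\end{prop}

\begin{proof}
I) We first fix the values at $t=0$. The function $\rho=\div\tilde D(0)$ is flat. Hence so is
\[
Y(x)=\Big(\int_0^1\rho(bx',z)\,b\,db\Big)\,(x',0),
\]
and $\div Y=\rho$. The field $\tilde D(0)-Y=we_z+ve_r$ is thus divergence-free, which means that the form $rw\,dr-rv\,dz$ is closed on $\{(r,z):r>0,\ r+\tau(z)<d_0\}$. The components of this set are simply connected, so that the form has a smooth primitive $\psi$. Its coefficients are $O(r^{1-a})$ by \eqref{eq:bounds}. Therefore $\psi$ extends continuously to $r=0$ and is constant there on each component. We normalize these constants to zero and set
\[
Z=\frac\psi r\,e_\varphi=\Big(\int_0^1w(br,z)\,b\,db\Big)\,e_z\times x .
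\]
The first formula shows that $Z$ is smooth for $r>0$. The second one shows it near the points of the axis outside of $\cK$. Moreover, $\curl Z=\tilde D(0)-Y$.

Take a rotationally symmetric function $\phi\in C_c^\infty(\{r+\tau<d_0\})$ that equals $1$ near $\cK$. The field
\[
S_0=\big(\curl(\phi Z),\ \phi\tilde H(0)\big)
\]
is smooth on $\R^3\setminus\cK$, and both of its parts are divergence-free. Near $\cK$ it differs from $\tilde U(0)$ by the flat field $(-Y,0)$.

\smallskip
II) On $\R^3\setminus\cK$ we recursively define the time derivatives required by \eqref{eq:system}, namely
\[
S_{k+1}=-\sum_{j=1}^3A_j\partial_j\,\partial_t^kF\Big(\sum_{i=0}^k\frac{t^i}{i!}S_i\Big)\Big|_{t=0}.
\]
They are supported in $\supp\phi$. The tame functions $\partial_t^k\tilde U(0)$ satisfy the same recursion up to flat errors. By induction, $W_k=S_k-\phi\,\partial_t^k\tilde U(0)$ is thus flat and extends to an element of $C_c^\infty(\R^3)$. Borel's lemma provides a field $W\in C_c^\infty(\R^4)$ with $\partial_t^kW(0)=W_k$ for all $k$. Taylor's formula in $t$ shows that $W$ is flat.

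For small $T_1$ we can now define $\hat U=\phi\tilde U+W$. Since $\partial_t^k\hat U(0)=S_k$, all derivatives of $R$ vanish on $\{0\}\times(\R^3\setminus\cK)$. Near $\{0\}\times\cK$ the error is flat by Proposition~\ref{prop:local}. So each derivative of $R$ is bounded and tends to $0$ as $t\to0$ at every $x\in\R^3$. Another application of Taylor's formula gives \eqref{eq:R}.
\end{proof}

\section{Collapse}\label{sec:main}

We use two standard facts. First, for initial values in $C_c^\infty(\R^3)$ the symmetrizable system \eqref{eq:system} has a unique smooth solution in both time directions, whose support spreads with bounded speed. It can be continued as long as its $W^{1,\infty}$-norm stays bounded, see \cite{Kato} and Chapter~2 of \cite{Majda}. Second, we have Moser's inequality
\begin{equation}\label{eq:moser}
\Big\|\prod_i\partial^{\gamma_i}g_i\Big\|_{L^2}\le C\sum_i\|g_i\|_{H^k}\prod_{l\ne i}\|g_l\|_{L^\infty}\qquad\text{if }\sum_i|\gamma_i|\le k,
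\end{equation}
a consequence of the Gagliardo--Nirenberg estimates.

The gradient of $\hat U$ is much larger than $|t|^{-1}$. In the energy estimate, however, it is multiplied by $F''$, which is small for large fields. The exponents in \eqref{eq:F} and \eqref{eq:bounds} match exactly, and only a power of $|t|$ is lost.

\begin{prop}\label{prop:exact}
For some $T\in(0,T_1]$ there is a smooth solution $U$ of \eqref{eq:system} on $[-T,0)\times\R^3$ which vanishes for large $|x|$ and satisfies $|\partial_{t,x}^\alpha(U-\hat U)|\le C_{\alpha,M}|t|^M$ for all $\alpha$ and $M$.
\end{prop}

\begin{proof}
I) Since $d\ge|t|$, Propositions~\ref{prop:local} and \ref{prop:global} show that each derivative of $\hat U$ is bounded by a negative power of $|t|$, and that
\[
|\nabla_{t,x}\hat U|\le C|t|^{-1}(1+|\hat D|)^3 .
\]
Combining this with \eqref{eq:F}, we arrive at the crucial bound
\begin{equation}\label{eq:key}
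|F''(\hat U+V)|\,|\nabla_{t,x}\hat U|\le C|t|^{-1}\qquad\text{whenever }|V|\le1 .
\end{equation}

Take $t_*\in(-T_1,0)$ and solve \eqref{eq:system} backward in time with $U(t_*)=\hat U(t_*)$. The difference $V=U-\hat U$ vanishes at $t_*$ and fulfills
\begin{equation}\label{eq:V}
\partial_tV+\sum_{j=1}^3A_j\partial_j\big(F(U)-F(\hat U)\big)=-R .
\end{equation}
We work on an interval $[t_1,t_*]\subseteq[-T_1,0)$ on which $\|V(t)\|_{W^{1,\infty}}\le1$. The constants below do not depend on $t_1$ or $t_*$. From \eqref{eq:key} and \eqref{eq:V} we infer $|\partial_tV|\le C|t|^{-1}$. Hence the symmetrizer $S=F'(U)$ satisfies
\begin{equation}\label{eq:S}
|\nabla_{t,x}S|\le C|t|^{-1}.
\end{equation}

\smallskip
II) Let $\alpha\in\N_0^3$ with $|\alpha|=k$. Then
\[
\partial_t\partial^\alpha V+\sum_{j=1}^3A_jS\,\partial_j\partial^\alpha V=-\partial^\alpha R-\sum_{j=1}^3A_jG_{\alpha,j},
\]
where $G_{\alpha,j}=\partial^\alpha\partial_j(F(U)-F(\hat U))-S\,\partial_j\partial^\alpha V$. We claim that
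\begin{equation}\label{eq:G}
\|G_{\alpha,j}\|_{L^2}\le C_k|t|^{-1}\|\nabla^kV\|_{L^2}+C_k|t|^{-M_k}\|V\|_{H^{k-1}}
\end{equation}
for some $M_k$, where the last summand is absent if $k=0$.

For $k=0$ we have $G_{0,j}=(F'(U)-F'(\hat U))\partial_j\hat U$, and \eqref{eq:key} applies. Let $k\ge1$. By the chain rule, $\partial^\alpha\partial_jF(U)$ is a sum of terms in which a derivative of $F$ at $U$ acts on derivatives of $\hat U$ and $V$. Each of these has order at least one, and their total order is $k+1$. The term $S\,\partial_j\partial^\alpha V$ is subtracted, and we sort the others as follows.
\begin{enumerate}
\item The terms without derivatives of $V$ are paired with those of $\partial^\alpha\partial_jF(\hat U)$. The differences are bounded by $C|t|^{-M_k}|V|$.
\item The terms $F''(U)[\nabla\hat U,\nabla^kV]$ are bounded by $C|t|^{-1}|\nabla^kV|$, due to \eqref{eq:key}.
\item In the other terms which contain derivatives of both $\hat U$ and $V$, at most $k-2$ derivatives fall on the factors $\nabla V$. By \eqref{eq:moser} their norms are at most $C|t|^{-M_k}\|V\|_{H^{k-1}}$.
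\item The remaining terms contain at least two factors $\nabla V$, with at most $k-1$ derivatives on them, and no derivatives of $\hat U$. By \eqref{eq:moser} their norms are at most $C\|\nabla V\|_{H^{k-1}}$.
\end{enumerate}
So \eqref{eq:G} is true.

\smallskip
III) Put $y_k^2=\sum_{|\alpha|=k}\int S\,\partial^\alpha V\cdot\partial^\alpha V\,dx$, so that $y_k\approx\|\nabla^kV\|_{L^2}$. The matrices $SA_jS$ are symmetric. Integrating by parts and using \eqref{eq:R}, \eqref{eq:S} and \eqref{eq:G}, we deduce
\[
\Big|\frac{d}{dt}y_k^2\Big|\le\frac{2b_k}{|t|}\,y_k^2+C_{k,M}\Big(|t|^{-M_k}\sum_{l<k}y_l+|t|^M\Big)y_k
\]
for all $M$ and some $b_k$ independent of $M$. As $y_k(t_*)=0$, Gronwall's inequality yields
\[
y_k(t)\le C_{k,M}\int_t^{t_*}\Big(\frac{|t|}{|t'|}\Big)^{b_k}\Big(|t'|^{-M_k}\sum_{l<k}y_l(t')+|t'|^M\Big)dt' .
\]
By induction on $k$, it follows that
\begin{equation}\label{eq:Hk}
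\|V(t)\|_{H^k}\le C_{k,M}|t|^M\qquad\text{for all }k\text{ and }M .
\end{equation}

The case $k=3$, $M=1$ and Sobolev's embedding provide a time $T\in(0,T_1]$, independent of $t_*$, such that $\|V(t)\|_{W^{1,\infty}}\le\frac12$ for $t\in[t_1,t_*]$ with $t\ge-T$. By continuity and the continuation criterion, for each $t_*\in(-T,0)$ the solution exists on $[-T,t_*]$ and satisfies \eqref{eq:Hk} there. Equation \eqref{eq:V} gives the same bounds for the time derivatives of $V$. The supports are contained in a fixed ball. We finally let $t_*\to0$ along a suitable sequence and obtain $U$ from the Arzel\`a--Ascoli theorem.
\end{proof}

We can now state and prove our main result. Recall that $d(t,x)=|t|+r+\tau(z)$, where $\tau$ is the smooth function with zero set $K$ fixed in Section~\ref{sec:spaces}.

\begin{theorem}\label{thm:main}
Let $\eps$ satisfy \eqref{eq:law} and $\mu>0$. Take an odd integer $n\ge3$ and a nonempty compact set $K\subseteq\R$. Set $a=\frac12-\frac1n$ and $\cK=\{0\}\times K\subseteq\R^3$. Then there are a time $T>0$ and a solution $(E,H)\in C^\infty([-T,0)\times\R^3)$ of \eqref{eq:maxwell}, supported in a fixed ball, with the following properties.
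\begin{enumerate}
\item The solution extends smoothly to $([-T,0]\times\R^3)\setminus(\{0\}\times\cK)$.
\item Near $\{0\}\times\cK$ we have $|E|\approx d^{-a}$ and $|H|\le Cd^{-a}$. There is a constant $c_*>0$ such that
\[
\lim_{t\nearrow0}|t|^aE(t,x)=c_*e_z\qquad\text{for all }x\in\cK .
\]
\item For small $|t|$ we have $\|E(t)\|_{L^\infty}\approx|t|^{-a}$ and $\|\nabla E(t)\|_{L^\infty}\approx|t|^{-1-3a}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The normalization $\tilde\eps(0)=\mu=1$ only affects the constants. Let $U=(D,H)$ be given by Proposition~\ref{prop:exact} and set $E=D+N(D)$. The difference $U-\hat U$ extends smoothly by zero to $t=0$, which shows assertion~(1). By \eqref{eq:system}, the functions $\div D$ and $\div H$ do not depend on time. At $t=0$ they vanish outside of $\cK$, due to Proposition~\ref{prop:global}. Since $\R^3\setminus\cK$ is dense, they vanish identically for $t<0$. So $(E,H)$ solves \eqref{eq:maxwell}.

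Near $\{0\}\times\cK$, the difference $U-\tilde U$ and its derivatives are bounded. Moreover, $N$ is bounded, $|E|\approx|D|$ and $|\nabla E|\approx|\nabla D|$. Assertions (2) and (3) thus follow from Proposition~\ref{prop:local}.
\end{proof}

\begin{rem}
Let $K$ be an interval of positive length. Then assertion~(2) implies that $\|E(t)\|_{L^q}\to\infty$ for $q\ge2/a$. As $a\to\frac12$ for $n\to\infty$, for every $q>4$ there is a smooth solution whose $L^q$-norm blows up at the first singular time.
\end{rem}

We finally return to composite media. In the setting of \cite{SS}, a domain $G$ with perfectly conducting boundary is split by an interface into the parts $G_+$ and $G_-$, each with its own material law. Under the hypotheses of Theorem~7.3 in \cite{SS}, compatible data yield a unique maximal solution $u=(E,H)$ in the piecewise $H^m$-spaces, where $m\ge3$.

\begin{cor}\label{cor:interface}
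Let the domain and the material laws satisfy the hypotheses of Theorem~7.3 in \cite{SS}, with state space $\R^6$ and with vanishing induced fields for $u=0$. Assume that in some ball $B$, contained in $G_+$ or in $G_-$, the conductivity vanishes and the law is that of \eqref{eq:maxwell} and \eqref{eq:law}. Then there are charge-free initial fields in $C_c^\infty(B)$, of arbitrarily small $L^2$-norm, with the following property. In the absence of external currents, the maximal solution has a finite existence time $T_+$, and $\|E(t)\|_{L^\infty(G)}\to\infty$ as $t\nearrow T_+$.
\end{cor}

\begin{proof}
Let $x_0$ be the center of $B$ and $(E,H)$ be given by Theorem~\ref{thm:main}. The fields $(E,H)(bt,b(x-x_0))$ solve \eqref{eq:maxwell} on $[-T/b,0)$. For large $b$ they are supported in a compact subset of $B$, and their initial $L^2$-norm is a constant times $b^{-3/2}$. They thus solve the interface problem and satisfy the compatibility conditions of all orders. By uniqueness they coincide with the maximal solution on $[-T/b,0)$. Since piecewise $H^m$-functions are bounded, we obtain $T_+=0$.
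\end{proof}

\section{Appendix}

It remains to check that the formal solution carries no charges. Here we use once more that its degrees are not integers.

\begin{lem}\label{lem:div}
Let $U$ and $\theta$ be the series constructed in step~II) of the proof of Proposition~\ref{prop:formal}, so that $P(U,\theta)=0$. Then $Q(U,\theta)=0$.
\end{lem}

\begin{proof}
The series $\partial_s\theta$ has positive weights. So $J$ is invertible as a formal series whose coefficients are smooth on $\Omega\setminus\cC$. The operators $Y_0=J^{-1}\partial_s$ and $Y_j=J^{-1}X_j$ commute. Indeed, they are the coordinate fields for \eqref{eq:time}, and the computation of their commutators only uses the symmetry of second derivatives. It is thus valid for formal series. From $P(U,\theta)=0$ we obtain $Y_0D=\sum_je_j\times Y_jH$. Hence $Y_0\sum_jY_jD_j=0$, that is, $\partial_s(J^{-1}Q)=0$.

Suppose that $Q\ne0$. Its term of lowest weight is then annihilated by $\partial_s$ on $\Omega\setminus\cC$. Let $q\in\cB^\lambda$ be the coefficient of a monomial in this term. It does not depend on the angle, and $\lambda\notin\Z$ since $Q$ is odd. For $s<-r$ we thus have $q=q_-(r)$, and for $s>-r$ we have $q=q_+(r)$, with functions $q_\pm\in r^\lambda\,\R[\log r]$.

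The function $q_-$ is smooth in $x'$ near $0$, which forces $q_-=0$ because $\lambda$ is not an integer. So the smooth function $p^{n-1}q$ vanishes for $p<0$ and equals $p^{n-1}q_+(r)$ for $p>0$. Taking $n-1$ derivatives at $p=0$, we conclude that $q_+=0$. The lowest term of $Q$ therefore vanishes, a contradiction.
\end{proof}

\end{document}
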